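\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\bA}{\mathsf A}
\newcommand{\bB}{\mathsf B}
\newcommand{\bC}{\mathsf C}
\newcommand{\R}{\mathbb R}

\title{The Boshernitzan-Lagrange spectra of Arnoux-Rauzy systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $e_n$ be the least frequency of a word of length $n$ in an Arnoux-Rauzy system on $d\geq3$ letters. We show that the values of $\liminf\frac1{ne_n}$ form exactly the interval $[2^{d-2},+\infty]$; for $d=3$ this proves a conjecture of Ferenczi. We show that the values of $\limsup\frac1{ne_n}$ contain a half-line, and that the two limits can be prescribed simultaneously. We find the least value of the upper limit for every $d$. For $d=3$ we find its five smallest values, and locate the first accumulation point to within $10^{-4}$.
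\end{abstract}

For a minimal and uniquely ergodic symbolic system, let $e_n$ be the least measure of a cylinder of length $n$, the quantity which appears in Boshernitzan's criterion \cite{bos}. Ferenczi \cite{fer} introduced the conjugacy invariants
$$\cB=\limsup_{n\to+\infty}\frac1{ne_n},\qquad \cB'=\liminf_{n\to+\infty}\frac1{ne_n},$$
and called their ranges on a family of systems its {\em upper} and {\em lower BL spectrum}. The finite part of the upper spectrum of Sturmian systems is the Lagrange spectrum, which begins with Markov's discrete sequence and ends with Hall's ray \cite{cufl,hall}.

The spectra of interval exchanges were studied further in \cite{hmu,bd}. For Arnoux-Rauzy systems, Boshernitzan's criterion is discussed in \cite{dl}, and the best results we know on the spectra are those of \cite{fer}, on three letters. The lower spectrum has minimum $2$, contains $+\infty$ and the integers from $2$ on, and accumulates at each of them; it is conjectured there to be $[2,+\infty]$. The upper spectrum contains $+\infty$, and its only element below $8.619\ldots$ is the value $8.4445\ldots$ of the Tribonacci system.

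We prove this conjecture, and find that on $d$ letters the lower spectrum is $[2^{d-2},+\infty]$ (Theorem \ref{low}). Its left end thus grows exponentially, although the complexity is only $(d-1)n+1$. We then show that any interior point of this interval can be paired with any sufficiently large value of $\cB$ (Theorem \ref{joint}). In particular the upper spectrum has a Hall ray. At the other end, we compute its minimum for every $d$ (Theorem \ref{hur}). On three letters it has exactly five elements below $12.3014$, and an accumulation point below $12.3015$ (Theorem \ref{mar}). A consequence for rotations of the $2$-torus is given at the end of Section 5.

All these results rest on a formula for the invariants which is symmetric in the past and the future of the directive sequence. The frequencies behind it are known \cite{wz}, and \cite{fer} uses a multiplicative formula for $d=3$. Hall's ray amounts to solving a bilinear equation on a product of two Cantor subsets of a simplex. For this we adapt the idea of a recurrent compact set for renormalization, due to Moreira and Yoccoz \cite{my}.

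\section{Preliminaries}

Throughout, $\cA=\{1,\dots,d\}$ with $d\geq3$, and $\tilde w$ is the mirror image of $w$. A word is {\em complete} if it contains every letter, and {\em minimal complete} if moreover no proper factor of it is complete.

\begin{definition}
A {\em directive sequence} is a sequence $i_1i_2\ldots$ on $\cA$ in which every letter occurs infinitely often. Let $\sigma_i$ be the substitution $i\mapsto i$, $a\mapsto ia$ for $a\neq i$. The {\em Arnoux-Rauzy system} directed by $(i_n)$ is the shift whose language consists of the factors of the words $\sigma_{i_1}\cdots\sigma_{i_n}(a)$, $n\geq1$, $a\in\cA$.
\end{definition}

We use the following classical facts \cite{ar,jp,gj}. The system is minimal, it has a unique invariant probability measure $\mu$, and its language is closed under mirror image. There is one right special word $r_m$ of each length $m$, and it has $d$ extensions. The bispecial words $w_0,w_1,\dots$ are palindromes, $w_0$ is empty, and $aw_nb$ is in the language if and only if $a=i_{n+1}$ or $b=i_{n+1}$. Their lengths satisfy
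\begin{equation}\label{justin}
|w_n|=2|w_{n-1}|+1\qquad\text{or}\qquad |w_n|=2|w_{n-1}|-|w_{m-1}|,
\end{equation}
according as $i_n$ is a new letter or last occurred at position $m<n$. Finally, the system is linearly recurrent if and only if every letter occurs in $(i_n)$ with bounded gaps \cite[Theorem 3.1]{dz}.

Let $(\delta_a)$ be the canonical basis of $\R^d$, let $|f|$ be the sum of the coordinates $f(a)$ of a vector $f$, and let $\Delta=\{f\geq0:|f|=1\}$. The matrix $M_a$ replaces $f(a)$ by $|f|$ and keeps the other coordinates. For $w=a_1\ldots a_n$ we put $M_w=M_{a_1}\cdots M_{a_n}$, and $\Delta_w\subset\Delta$ is the projective image of $\Delta$ by $M_w$. The matrix $M_w$ is invertible, and it is positive if $w$ is complete.

\begin{lemma}\label{conv}
For every infinite sequence $\omega$ on $\cA$, the simplices $\Delta_{\omega_1\ldots\omega_n}$ decrease to a single point $\varphi(\omega)$. If $\omega$ is a directive sequence, the coordinates of $\varphi(\omega)$, listed in the order of first appearance of the letters, are positive and each exceeds the sum of the following ones.
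\end{lemma}

\begin{proof}
The convergence is known; we recall an argument in the spirit of \cite{ad,dhs}. Let $p_a=M_w\delta_a$, for $w$ a prefix of $\omega$. Appending $i$ to $w$ adds $p_i$ to every other column, which settles the eventually constant case. Otherwise all the $|p_a|$ tend to infinity. Let $L$ be a linear form vanishing at some point of the intersection. At each stage $\min L(p_a)\leq0\leq\max L(p_a)$. Each new difference $L(p_a)-L(p_b)$ is an old difference or, up to sign, an old value, so $\max L(p_a)-\min L(p_a)$ never increases. Hence $L(p_a/|p_a|)\to0$, and $L$ vanishes on the whole intersection, which is therefore a point.

If $a$ first appears at position $m$ and $f=\varphi(\omega_{m+1}\ldots)$, then $M_{\omega_1\ldots\omega_m}f$ has coordinate $|f|$ at $a$ and agrees with $f$ at the letters which appear later. This gives first the positivity, then the inequalities.
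\end{proof}

Thus $\varphi$ is continuous, and the coordinate $\omega_1$ of $\varphi(\omega)$ is at least $\frac12$. On $\{1,c\}^{\mathbb N}$, $\varphi$ is the Farey coding of the whole segment $[\delta_1,\delta_c]$, and eventually constant sequences go to rational points.

\section{A symmetric formula for the invariants}

We use the bilinear form $Q(f,g)=\sum_{a\neq b}f(a)g(b)$. It satisfies
\begin{equation}\label{adj}
Q(M_af,g)=Q(f,g)+(|f|-f(a))(|g|-g(a))=Q(f,M_ag).
\end{equation}
In a directive sequence, the {\em cut} $n$ is the place between $i_n$ and $i_{n+1}$. We attach to it two vectors $f_n$ and $g_n$, with $f_n$ proportional to $\varphi(i_{n+1}i_{n+2}\ldots)$ and
$$f_{n-1}=M_{i_n}f_n,\qquad g_n=M_{i_n}g_{n-1},\qquad |f_0|=1,\qquad g_0=\tfrac1{d-1}(1,\dots,1).$$
We do the same for a two-sided sequence in which every letter occurs with bounded gaps, taking then $g_0=\varphi(i_0i_{-1}\ldots)$. By \eqref{adj}, $Q=Q(f_n,g_n)$ does not depend on $n$.

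\begin{definition}
A {\em return} of length $\ell$ is an occurrence of a factor $awa$, where $w$ has length $\ell$ and does not contain the letter $a$. Its {\em value} is $Q/(f_n(a)g_n(a))$, where $n$ is any cut between the two letters $a$. For every cut we put
$$\rho_n=\frac{Q}{|g_n|\min_af_n(a)}.$$
\end{definition}

These quantities depend only on the directions of $f_n$ and $g_n$. The values of the returns of a two-sided sequence are unchanged when it is reversed.

\begin{proposition}\label{form}
$\cB$ is the upper limit of the values of the returns of the directive sequence. $\cB'$ is the lower limit of $\rho_n$ over the cuts at which a minimal complete factor begins.
\end{proposition}

\begin{proof}
If $r_m$ is not bispecial, then $\mu[r_{m+1}a]=\mu[r_ma]$ for all $a$. If $r_m=w_{n-1}$ and $i=i_n$, then $r_{m+1}=iw_{n-1}$, the same equality holds for $a\neq i$, and
$$\sum_a\mu[r_{m+1}a]=\mu[iw_{n-1}]=\mu[w_{n-1}i]$$
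by mirror invariance. So the vectors $(\mu[w_na])_a$ satisfy the same recursion as the $f_n$, and equal them by Lemma \ref{conv}. In the Rauzy graph of order $m$, the frequencies of the edges cannot decrease along a path from $r_m$ until it comes back to $r_m$. Hence
$$e_{m+1}=\min f_n\qquad\text{for }|w_{n-1}|<m\leq|w_n|.$$
We have $Q=1$, and \eqref{justin} gives $|g_n|=|w_n|+\frac d{d-1}$ by induction. As $|g_{n-1}|=g_n(i_n)$,
$$\cB'=\liminf\rho_n,\qquad \cB=\limsup\frac1{g_n(i_n)\min f_n}.$$
Both sequences decrease on any range of $n$ where $\min f_n$ is constant. Now $\min f_n<\min f_{n-1}$ if and only if $\min f_n=f_n(i_n)$. By Lemma \ref{conv} this means that $i_n$ is the last letter to appear after position $n$, that is, a minimal complete factor begins at the cut $n-1$. Both claims follow.
\end{proof}

\begin{lemma}\label{est}
(a) The value of a return of length $\ell$ is between $\ell$ and $2^{\ell+2}$.

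(b) At every cut, $\rho_n\geq(|f_n|-\max f_n)/\min f_n>2^{d-2}$. If a minimal complete factor of length $\ell$ begins there, then $\rho_n\geq\ell-1$.

(c) In a two-sided sequence, every cut $n$ lies in a return of value at least $H(f_n)-d$, where $H(f)=|f|\sum_a1/f(a)$.
\end{lemma}

\begin{proof}
We use $Q(f,g)=\sum_ag(a)(|f|-f(a))$, and the fact that for $b\neq a$ the matrix $M_b$ adds at least $f(a)$ to $|f|$, and at most doubles $|f|$.

(a) At the cut after the first $a$, we have $g(a)\geq|g|/2$ and $(\ell+1)f(a)\leq|f|\leq2^{\ell+1}f(a)$, while $g(a)(|f|-f(a))\leq Q\leq|f||g|$.

(b) $Q/|g|$ is a convex combination of the numbers $|f|-f(a)$, and Lemma \ref{conv} gives the bound $2^{d-2}$. If the factor is $iwa$, then $w$ contains neither $i$ nor $a$, so $|f|-f(i)\geq(|w|+1)f(a)$.

(c) We have $Q\geq\min_a\bigl(f(a)g(a)\bigr)\sum_a(|f|-f(a))/f(a)$.
\end{proof}

By (a), $\cB$ is finite if and only if the system is linearly recurrent. In that case, by continuity, $\cB$ is the largest value of a return in the two-sided limits of shifts of $(i_n)$. We call these the {\em limit sequences}.

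\section{The lower spectrum}

\begin{theorem}\label{low}
The lower BL spectrum of the Arnoux-Rauzy systems on $d\geq3$ letters is the interval $[2^{d-2},+\infty]$.
\end{theorem}

\begin{proof}
By Lemma \ref{est}(b), $\cB'\geq2^{d-2}$ always, and $\cB'=+\infty$ for the concatenation of the words $1^j2^j\ldots d^j$, $j\geq1$.

Put $\nu=2^{d-3}$ and $W_k=1\,2^k\,3\,4\ldots d$ for $k\geq1$. The last $d-2$ coordinates of $f^*=M_{W_k}\delta_d$ have sum $\nu$, and
$$f^*(1)=(k+1)\nu,\qquad f^*(2)=k\nu,\qquad\min f^*=f^*(d)=1.$$
Therefore, for $0\leq t\leq1$,
\begin{equation}\label{edge}
Q\bigl(f^*,t\delta_1+(1-t)\delta_2\bigr)=(k+2-t)\nu.
\end{equation}
Choose $\eta\in\{1,2\}^{\mathbb N}$ with $\varphi(\eta)=t\delta_1+(1-t)\delta_2$, and let $v_j$ be its prefix of length $j$. Take as directive sequence the concatenation of the words
$$U_j=\tilde v_j\,W_k\,d^j1^j,\qquad j\geq1.$$
Fix $\ell$. Far enough in the sequence, a factor of length at most $\ell$ containing the letter $d$ lies in some $\tilde v_jW_kd^j$ or in some $d^j1^j$. The second word is not complete, and the only minimal complete factor of the first is $W_k$. By Lemma \ref{est}(b), $\rho_n$ thus tends to infinity along all the other minimal complete factors. At the cut before $W_k$ in $U_j$, the directions of $f_n$ and $g_n$ tend to those of $f^*$ and $\varphi(\eta)$. Proposition \ref{form} and \eqref{edge} give $\cB'=(k+2-t)\nu$, and these numbers fill $[2\nu,+\infty[$.
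\end{proof}

\section{Hall's ray and the joint values of the invariants}

The systems just built all have $\cB=+\infty$. To make $\cB$ finite we must use every letter with bounded gaps, so the segment $[\delta_1,\delta_2]$ is no longer available.

\begin{theorem}\label{joint}
Let $d\geq3$ and $2^{d-2}<\beta'<+\infty$. There is a finite $\beta_0$ such that, for every $\beta\in[\beta_0,+\infty]$, some Arnoux-Rauzy system on $d$ letters has $\cB=\beta$ and $\cB'=\beta'$. Its directive sequence can be chosen recurrent.
\end{theorem}

\subsection{Zeros of bilinear forms}

Fix an integer $K\geq1$. A word or sequence is {\em slow} if it has no complete factor of length at most $K$. Let $\cW$ be the set of complete words $w$ which end with $1^K$ and are such that $1^Kw$ is slow. It is closed under concatenation. We put
$$P=2^K3^K\ldots d^K1^K,\qquad P'=1^KP.$$
Then $P\in\cW$, and $vP'\in\cW$ for every word $v$ on two letters $\{1,c\}$.

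We identify a bilinear form $\Phi$ on $\R^d$ with its matrix, and put $\Phi_{u,v}(f,g)=\Phi(M_uf,M_vg)$. For $c\neq1$, let $\cO_c$ be the open set of forms such that, for some $b\neq1$, the submatrix on rows $\{1,b\}$ and columns $\{1,c\}$ is invertible and has both a positive and a negative entry. Let $\cO=\bigcup_c\cO_c$.

\begin{lemma}\label{ren}
There is a compact set $\cC\subset\cO$ with the following property. For every $\Phi\in\cO_c$ and every neighbourhood of $\cC$, there are $u,v\in\cW$, with the first $K$ letters of $v$ in $\{1,c\}$, such that a positive multiple of $\Phi_{u,v}$ lies in this neighbourhood.
\end{lemma}

\begin{proof}
{\em Step 1: an auxiliary Cantor set.} Fix $n$ so large that any $d$ points, one in each $\Delta_{a^n}$, form a basis of $\R^d$. Let $\cW_1=\{a^nP':a\in\cA\}\subset\cW$ and $E=\varphi(\cW_1^{\mathbb N})$. This is a compact subset of the interior of $\Delta$. The image of every cylinder of $\cW_1^{\mathbb N}$ spans $\R^d$, so by Baire's theorem $E$ is not covered by countably many linear hyperplanes.

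Take any word $u_0$, and let $u_m$ be $u_0$ followed by the first $m$ terms of a sequence in $\cW_1^{\mathbb N}$. Let $F$ be the common point of the $\Delta_{u_m}$, let $L\neq0$ be a linear form with $L(F)=0$, and let $J_m=\max_{\Delta_{u_m}}|L|$. Then $J_m>0$ and $J_m\to0$. We claim that there are $D\geq1$ and $0<\kappa<1$, depending only on $\cW_1$, such that for $m\geq1$ the ratios of the numbers $h_a=|M_{u_m}\delta_a|$ are at most $D$, and
\begin{equation}\label{kap}
J_{m+1}\geq\kappa J_m,\qquad\max_{\Delta_{u_m}}L\geq\kappa J_m,\qquad\min_{\Delta_{u_m}}L\leq-\kappa J_m.
\end{equation}
The bound $D$ comes from the positivity of the matrices of $\cW_1$. It shows that $J_m$ is comparable to $\|L\circ M_{u_m}\|/\|h\|$, and both norms change by a bounded factor under a fixed invertible matrix. This gives the first inequality. The other two hold because the barycentric coordinates of $F$ in $\Delta_{u_m}$ are proportional to $h_aF'(a)$ for some $F'\in E$, hence bounded below.

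\medskip
{\em Step 2: the set $\cC$.} Let $\cC$ consist of the matrices $\bigl(h_at_j(x_a+y_j)\bigr)_{a,j}\cdot M_{P'}$ where
$$h_a\in[1,D],\quad t_j\in[1,3],\quad |x_a|\leq2\kappa^{-2},\quad\min x\leq-2,\quad\max x\geq2,$$
$$\max|y_j|=1,\quad\min y\leq0\leq\max y.$$
This set is compact. Such a matrix has entries $h_at'_j(x_a+y'_j)$ with $t'_j>0$ and $|y'_j|\leq1$. As $y$ is not constant and $M_{P'}$ is invertible, $y'$ is not constant; choose $c$ with $y'_c\neq y'_1$. One of the entries $(1,1)$, $(1,c)$ is nonzero, and there is a row $b$ all of whose entries have the opposite sign. Then $x_b\neq x_1$. The minor on rows $\{1,b\}$ and columns $\{1,c\}$ is a nonzero multiple of $(x_1-x_b)(y'_1-y'_c)$. So $\cC\subset\cO$.

\medskip
{\em Step 3: choice of a zero.} Let now $\Phi\in\cO_c$, with row $b$. Then $\Phi$ vanishes at some point $(F_0,G_0)$ of $]\delta_1,\delta_b[\times]\delta_1,\delta_c[$. By invertibility, $\Phi(F_0,\delta_1)\Phi(F_0,\delta_c)<0$. Let $u_0\in\cW$ be a long prefix of a coding of $F_0$ on $\{1,b\}$, followed by $P'$. For every $F\in\Delta_{u_0}$ we still have $\Phi(F,\delta_1)\Phi(F,\delta_c)<0$, so there is a unique $G\in]\delta_1,\delta_c[$ with $\Phi(F,G)=0$.

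Put $\xi_a=\delta_a-\delta_1-\delta_c$ for $a\notin\{1,c\}$. These vectors are fixed by $M_1$ and $M_c$. The form $\Phi(\cdot,G)$ is nonzero for each $G\in[\delta_1,\delta_c]$. By avoiding countably many hyperplanes, we can thus choose $F$ in the projective image of $E$ by $M_{u_0}$ so that
\begin{itemize}
\item the point $G$ is irrational;
\item $\Phi(F,\xi_a)\neq0$ whenever the form $\Phi(\cdot,\xi_a)$ is nonzero.
\end{itemize}
We put $L=\Phi(\cdot,G)$ and $L'=\Phi(F,\cdot)$, and define $u_m$ and $J_m$ as in Step 1.

\medskip
{\em Step 4: the second variable.} The coding of $G$ on $\{1,c\}$ is not eventually constant. Let $v$ run through its prefixes which end with $c1$; all limits are taken as $|v|\to\infty$. For $j\in\{1,c\}$ write $M_v\delta_j=t_jG+q_j$ with $t_j=|M_v\delta_j|$. Then $t_1\leq t_c\leq2t_1$ and $t_1\to\infty$. The point $G$ is interior to a Farey interval of length $1/(t_1t_c)$, so $q_1$ and $q_c$ are nonzero multiples of $\delta_1-\delta_c$, of opposite signs, and tend to $0$. For the other letters $j$,
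$$M_v\delta_j=t_jG+q_j,\qquad\text{with } t_j=t_1+t_c,\quad q_j=q_1+q_c+\xi_j.$$
Let $s=\max_j|L'(q_j)|/t_j$ and $y_j=L'(q_j)/(st_j)$. Then $s>0$, $s\to0$, $\max|y_j|=1$ and $y_1y_c<0$. Moreover
\begin{equation}\label{cross}
\|\Phi(\cdot,q_j)\|=O(st_j)\qquad\text{for all }j.
\end{equation}
Indeed, if some $\Phi(\cdot,\xi_a)$ is nonzero, then $L'(q_a)\to L'(\xi_a)\neq0$, so the $st_j$ are bounded below while the $q_j$ are bounded. Otherwise each $\Phi(\cdot,q_j)$ is a multiple of $\Phi(\cdot,\delta_1-\delta_c)$, which does not vanish at $F$, so its norm is a constant times $|L'(q_j)|\leq st_j$.

\medskip
{\em Step 5: matching the scales.} Let $m$ be the largest index with $\kappa J_m\geq2s$; it tends to infinity. Write $M_{u_m}\delta_a=h_aF_a$ with $F_a\in\Delta$, and put $x_a=L(F_a)/s$. By \eqref{kap}, $x$ satisfies the conditions of Step 2. Since $F_a\to F$, \eqref{cross} gives
$$\Phi(M_{u_m}\delta_a,M_v\delta_j)=h_a\bigl(t_jL(F_a)+L'(q_j)+\Phi(F_a-F,q_j)\bigr)=s\,h_at_j\bigl(x_a+y_j+o(1)\bigr).$$
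So the distance from $\Phi_{u_m,vP'}/(st_1\min h)$ to $\cC$ tends to $0$.
\end{proof}

\begin{proposition}\label{zero}
Let $\Phi\in\cO_c$. There is a finite set $\cW_0\subset\cW$ such that every form close enough to $\Phi$ vanishes at some point $(\varphi(\omega),\varphi(\eta))$, where $\omega,\eta\in\cW_0^{\mathbb N}$ and the first $K$ letters of $\eta$ are in $\{1,c\}$.
\end{proposition}

\begin{proof}
Let $\mathcal N\subset\cO$ be a compact neighbourhood of $\cC$. If a positive multiple of $\Psi_{u,v}$ is interior to $\mathcal N$, the same holds for the forms near $\Psi$. By Lemma \ref{ren}, one pair $(u_1,v_1)$, with $v_1$ beginning as required, sends a neighbourhood of $\Phi$ into $\mathcal N$ up to scaling. By Lemma \ref{ren} and compactness, finitely many pairs suffice to send each form of $\mathcal N$ back into $\mathcal N$ up to scaling.

Iterating from $\Psi$ near $\Phi$, we get words $u_j,v_j$ in a fixed finite set such that every $\Psi_{u_1\ldots u_j,v_1\ldots v_j}$ has entries of both signs. So $\Psi$ has a zero in $\Delta_{u_1\ldots u_j}\times\Delta_{v_1\ldots v_j}$ for every $j$, and we conclude by Lemma \ref{conv}.
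\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Theorem \ref{joint}]
Choose $k\geq1$ with $(k+1)\nu<\beta'\leq(k+2)\nu$, and take $K>\beta'$.

\medskip
{\em Prescribing $\rho$.} For $n\geq K$ let $U=W_kd^n1^K$ and
$$\Phi^\theta(f,g)=Q(M_Uf,g)-\theta\,(M_Uf)(d)\,|g|.$$
As $n\to\infty$, $\Delta_U$ shrinks to the direction of $f^*$. By \eqref{edge} we can fix $n$ so that $\Phi^{\beta'}(f,\delta_1)<0$ on $\Delta$. For $f\in\Delta$ we have $M_Uf\geq(M_Uf)(d)\,f^*$ coordinatewise, with strict inequality in the first coordinate. So \eqref{edge} also gives $\Phi^{\beta'}(f,\delta_2)>0$ on $\Delta$. These two linear forms are independent: in the variable $M_Uf$, their first two coefficients are $(0,1)$ and $(1,0)$. Hence $\Phi^{\beta'}\in\cO_2$.

By Proposition \ref{zero}, for every $\theta$ near $\beta'$ there is a two-sided sequence $\tilde\eta\,U\omega$ with $\rho=\theta$ at the cut before $U$. The sequences $\tilde\eta$ and $d^n1^K\omega$ are slow, and $W_k$ is preceded by $K$ letters of $\{1,2\}$ and followed by $d^K$. So this occurrence of $W_k$ is the only minimal complete factor which can have length at most $K$.

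\medskip
{\em Prescribing the value of a return.} Let $l(f)=|M_Pf|-(M_Pf)(1)$ and $m(f)=(M_Pf)(d)$. As $d\geq3$, these positive forms are not proportional. So the numbers $z_a=l(\delta_a)/m(\delta_a)$ satisfy $z_b\neq z_1$ for some $b$. Let $\gamma=z_1z_b$. On rows and columns $\{1,b\}$, the matrix $(z_az_j-\gamma)$ is diagonal, with nonzero entries of opposite signs. Hence $l(f)l(g)-\gamma m(f)m(g)$ is in $\cO_b$. With $N=\lfloor\theta/\gamma\rfloor$, \eqref{adj} shows that this form is the limit, as $\theta\to\infty$, of
$$\frac1N\Bigl(Q(M_1^NM_Pf,M_Pg)-\theta\,m(f)m(g)\Bigr).$$
By Proposition \ref{zero}, for every large $\theta$ there is a slow two-sided sequence $\tilde\eta\,\tilde P1^NP\,\omega$ in which the return of the letter $d$ across the central $1^N$ has value $\theta$. The returns of $2,\dots,d-1$ across it have smaller values, by Lemma \ref{conv}.

\medskip
{\em Gluing.} In both constructions, $\omega$ and $\eta$ are concatenations of words from one finite set $\cW_0\subset\cW$, independent of $\theta$. Let $\ell_0$ bound the lengths of $U$, $P$ and the words of $\cW_0$. Let $\beta\leq+\infty$ exceed both $2^{2\ell_0+2}$ and the threshold of the second construction. Choose admissible parameters $\theta'_j$ decreasing strictly to $\beta'$, and $\theta_j$ increasing strictly to $\beta$.

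From the two sequences with parameters $\theta'_j$ and $\theta_j$, cut out central pieces which stop after whole words of $\cW_0$ on both sides. Each piece begins and ends with $1^K$. By Lemma \ref{conv} we can take them so long that, wherever they occur in a directive sequence,
\begin{itemize}
\item the central $\rho$ of the first lies in $]\beta',\theta'_j+\frac1j[$;
\item the value of the central return of $d$ in the second lies in $]\theta_j-\frac1j,\beta[$.
\end{itemize}
Let $V_j$ be the concatenation of these two pieces. Put $D_1=V_1$ and $D_{j+1}=D_jV_{j+1}D_j$. The limit of the $D_j$ is a recurrent directive sequence, in which each $V_j$ occurs infinitely often.

Every minimal complete factor other than a central $W_k$ is longer than $K$, and gives $\rho\geq K>\beta'$. So $\cB'=\beta'$. Apart from the central runs $1^N$, the sequence is made of complete words of length at most $\ell_0$. A return which does not cross such a run thus has length at most $2\ell_0$, and value at most $2^{2\ell_0+2}<\beta$. So $\cB=\beta$.
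\end{proof}

\begin{corollary}
For every $d\geq3$, the upper BL spectrum of the Arnoux-Rauzy systems contains a half-line. The lower BL spectrum of the linearly recurrent ones is the open interval $]2^{d-2},+\infty[$.
\end{corollary}

\begin{proof}
It remains to exclude the two endpoints. For a linearly recurrent system, $\cB'\leq\cB<+\infty$. The tails of $(i_n)$ lie in a compact set of directive sequences, on which the strict inequality of Lemma \ref{est}(b) is uniform.
\end{proof}

\section{The bottom of the upper spectrum}

For $k\geq2$, let $\tau_k\in]1,2[$ be the root of $t^k=t^{k-1}+\dots+1$. Call a sequence {\em cyclic} if, up to renaming the letters, it is periodic with period $12\ldots d$. For a two-sided cyclic sequence, $f$ and $g$ are proportional to $(\tau_d^{d-1},\dots,1)$ and $(1,\dots,\tau_d^{d-1})$, so every return has value $H(f)-d=\tau_d^{d+1}-d$.

\begin{theorem}\label{mar}
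On three letters, the upper BL spectrum of the Arnoux-Rauzy systems has exactly five elements below $12.3014$. They are given by the following periodic directive sequences.
$$\begin{array}{l|r}
\text{period}&\cB\qquad\\ \hline
123&8.4445\ldots\\
123\,312\,231&11.4018\ldots\\
12321312\,23132123\,31213231&12.0950\ldots\\
12321\,1323132\,21312\,2313231&12.2769\ldots\\
1232123\,3121312\,2313231&12.2967\ldots
\end{array}$$
Its smallest accumulation point lies between $12.3014$ and $12.3015$.
\end{theorem}

\begin{proof}
We classify the two-sided sequences in which all returns have value at most $12.31$. We may reverse them and rename the letters freely.

\medskip
{\em Step 1: every factor of length $4$ is complete.} By Lemma \ref{est}(c), $H(f)\leq15.31$ at every cut. If a coordinate $x$ of $f$ were at least three times the sum $s$ of the others, we would get $H(f)\geq(x+s)(\frac1x+\frac4s)\geq17$. So this never happens, and in particular there is no factor $aaa$.

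It remains to exclude $w=2233$, $2232$, $2332$ and $2323$. Let $f$ be $(1,p,q)$ after $w$ and $(1,u,v)$ before it. We know that $p+q>\frac13$, and $H(1,u,v)$ increases with $u$ for $u\geq1+v$. For the first two words, $v\geq\frac73$ and $u\geq2(1+v)$, so $H\geq3(1+v)^2/v+\frac32>15.7$. For the last two, $v\geq4$ and $u\geq v+2$, so $H\geq H(1,6,4)>15.5$.

\medskip
{\em Step 2: bounds on tails.} A {\em tail} is a half of the sequence, read outwards in either direction, whose first three letters are distinct. Its vector $(X,Y,Z)$ is its image by $\varphi$, with the coordinates listed in the order of these letters. By Step 1, a tail $123\ldots$ has one of three types. Each expresses it through a shorter tail, shown in parentheses, with vector $(x,y,z)$:
$$\begin{array}{lll}
\text{type I:}&1\,(231\ldots),&(X,Y,Z)=(1,\ x,\ y)/(2-z),\\
\text{type S:}&12\,(321\ldots),&(X,Y,Z)=(2-y,\ 1,\ x)/(3+x-y),\\
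\text{type R:}&123\,(312\ldots),&(X,Y,Z)=(3-x+y,\ 2-x,\ 1)/(6-2x+y).
\end{array}$$
We write IS for a tail of type I whose shorter tail has type S, and so on. The following bounds hold.
$$\begin{array}{c|ccc}
&X&Y&Z\\ \hline
\rm R&[.526,.530]&[.278,.283]&[.189,.194]\\
\rm S&[.523,.531]&[.306,.312]&[.161,.171]\\
\rm IR&[.552,.554]&[.290,.294]&[.153,.157]\\
\rm IS&[.543,.547]&[.284,.291]&[.166,.171]\\
\rm II&[.541,.547]&[.293,.301]&[.154,.164]
\end{array}$$
Indeed, the nine coordinate functions above are monotone in each variable, and substituting endpoints shows that each map sends each box into the appropriate box. By Lemma \ref{conv}, the vector of a tail is a limit of iterated images of a point of $\Delta$ in these boxes. In particular, a tail not of type R has $X\leq.554$, $Y\leq.312$ and $Z\leq.171$.

\medskip
{\em Step 3: in a factor $12321$, at least one of the two letters $1$ is doubled.} Otherwise the two tails starting at the middle letter, with vectors $(x,y,z)$ and $(x',y',z')$, are not of type R. The return $12321$ then has value
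$$\frac{x+x'-2xx'-yy'}{zz'}-1\geq\frac{.494-.312^2}{.171^2}-1>12.5.$$
So a sequence with no doubled letter is cyclic. From now on we assume that there is a doubled letter.

\medskip
{\em Step 4: the two sides of a doubled letter.} By Step 1, it appears as $\ldots231|123\ldots$. Let $(X,Y,Z)$ and $(X',Y',Z')$ be the vectors of the right and left tails at this cut. Then $Q=1-XX'-YZ'-ZY'$, and the returns of $2$ and $3$ across the cut have values
\begin{equation}\label{dbl}
Q/(YZ')\qquad\text{and}\qquad Q/(ZY').
\end{equation}
With $X$ and $X'$ eliminated, the second of these increases with $Y,Z'$ and decreases with $Z,Y'$. If the right tail has type S, with shorter tail $(x,y,z)$, it begins with a return $12321$ of value
\begin{equation}\label{sw}
\frac{Q}{2X-1}=\frac{Q\,(3+x-y)}{z}=\frac{1+Y'+x(1+Z')}{z}+Y'+Z'.
\end{equation}

We claim that both tails have type R or both have type S. If only the left one has type R, then
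$$\frac Q{ZY'}\geq\frac{1-.554\cdot.530-.312\cdot.194}{.171\cdot.283}-1>12.34.$$
Suppose that neither has type R. If the right one is SIR, then $Q>.599$ and \eqref{sw} exceeds $.599\cdot3.258/.157>12.4$. If the right one is S and the left one IS, then $Q/(ZY')$ is at least its value at $(Y,Z,Y',Z')=(.306,.171,.291,.166)$, which exceeds $12.36$.

For the remaining cases, let $p\leq p'$ be the two products $YZ'$ and $ZY'$. By \eqref{dbl}, and since $p'\leq2p$,
$$1-XX'\leq13.31p+p'\leq14.31\sqrt{pp'}.$$
By the Cauchy-Schwarz inequality, the numbers $N=X^2+14.31YZ$ of the two tails have product at least $1$. For types I and S respectively,
$$N=\frac{1+14.31xy}{(1+x+y)^2},\qquad N=\frac{(2-y)^2+14.31x}{(3+x-y)^2},$$
and both increase with $x$ and $y$ in our range. The table gives $N<.983$ for IR and II, $N<.993$ for IS, and $N<1.017$ for S other than SIR. Since $.983\cdot1.017<1$, the claim follows.

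If both tails have type R, the same holds at the two neighbouring doubled letters. The sequence is then the second one in the statement. From now on all doubled letters have two tails of type S.

\medskip
{\em Step 5: three blocks.} There is now no tail IR, because $12311$ contains a doubled letter with a tail of type I. The formulas of Step 2 then give $Y\leq.300$ for every tail II, and so $Z=y/(1+x+y)\leq.300/1.841<.163$ for such a tail. If a doubled letter had a right tail SII, \eqref{sw} would exceed
$$(1.306+.541\cdot1.161)/.163+.467>12.33.$$
So this tail is SR, SS or SIS, and by Step 3 it is SR, SSR or SISR. Cutting the sequence inside its doubled letters, we get blocks which are, up to renaming,
$$\bA=12321,\qquad\bB=1232123,\qquad\bC=12321312.$$
Each is its own mirror image up to renaming, and the succession of blocks determines the sequence up to renaming. Placing a block before a tail $(x,y,z)$ gives a vector proportional to
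$$\begin{array}{ll}
\bA:&(7+5y+3z,\ \ 4+3y+2z,\ \ 2+2y+z),\\
\bB:&(22+17y+10z,\ \ 13+10y+6z,\ \ 7+5y+3z),\\
\bC:&(41+31y+19z,\ \ 24+18y+11z,\ \ 13+10y+6z).
\end{array}$$
Evaluating at the four corners $(y,z)$ of the box S bounds a tail in terms of its first block:
$$\begin{array}{c|cc}
&Y&Z\\ \hline
\bA&[.3077,.3079]&[.1628,.1631]\\
\bB&[.31040,.31044]&[.16426,.16432]\\
\bC&[.30709,.30711]&[.16716,.16718]
\end{array}$$
By monotonicity, $Q/(ZY')>12.33$ at $\bA|\bA$ and at $\bC|\bA$, and $Q/(ZY')>12.315$ at $\bC|\bB$. So either all blocks are $\bC$, or all are $\bA$ or $\bB$ with no two consecutive $\bA$.

\medskip
{\em Step 6: the five values.} Returns of length at most $2$ have value at most $11$. Indeed, normalizing $f=(1,u,v)$ and $g=(1,p,q)$ after the first letter, the value is $u+v+(u+1)q+(v+1)p$, with $p+q\leq1$ and, up to symmetry, $u\leq4$, $v\leq2$. In the sequences which remain, every return of length $3$ is given by \eqref{dbl} or \eqref{sw}, read in one direction or the other.

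In a sequence on $\bA,\bB$ without $\bA\bA$, the formulas of Step 5 give $(Y,Z)$ to within $10^{-6}$ from the first two blocks of a tail:
$$\bA\bB:(.307774,.162969),\qquad\bB\bA:(.310410,.164305),\qquad\bB\bB:(.310416,.164290).$$
So the values \eqref{dbl} are below $12.28$, and \eqref{sw} is below $11$ in a block $\bA$. In a block $\bB$ with a tail $(X',Y',Z')$ on its left and a tail $(x,y,z)$ on its right, \eqref{sw} equals
\begin{equation}\label{lam}
\Lambda=\frac{(13+10y+6z)(1+Y')+(7+5y+3z)(1+Z')}{2+2y+z}+Y'+Z'.
\end{equation}
This is below $12.28$ if the block on the left is $\bA$, and below $12.297$ if both neighbours are $\bB$. For the middle block of $\bB\bB\bA$, it lies strictly between $12.3014$ and $12.3015$.

Thus the sequences with all values at most $12.3014$ are the cyclic one, the one found in Step 4, and those with block period $\bC$, $\bA\bB$ or $\bB$. These are the five sequences of the statement. For the last four, iterating the corresponding maps gives the vectors
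$$\begin{array}{ll}
{\rm R}:\ (Y,Z)\approx(.2817689,.1912825),&\bC:\ (.3071038,.1671678),\\
\bA\bB:\ (.3077742,.1629688)\text{ and }(.3104104,.1643052),\quad&\bB:\ (.3104160,.1642899),
\end{array}$$
and \eqref{dbl}--\eqref{lam} give the stated values. Applying this to the limit sequences of a directive sequence proves the first assertion.

\medskip
{\em Step 7: an accumulation point.} Let $\beta_\infty\in]12.3014,12.3015[$ be the largest value of a return in $\ldots\bB\bB\bA\bB\bB\ldots$. Let $\beta_n$ be the invariant $\cB$ for the concatenation of the words $\bA\bB^n\bA\bB^j$, $j\geq1$. By Step 6 and continuity, $\beta_n\to\beta_\infty$.

Now $\beta_n$ is at least the value of $\Lambda$ for the left tail $\bB^{n-1}\bA\bB^\infty$ and the right tail $\bA\bB^\infty$. For this right tail, $\Lambda-\beta_\infty$ is a nonconstant affine function of $(Y',Z')$ which vanishes at the vector of $\bB^\infty$. The matrix of the block $\bB$ has characteristic polynomial $t^3-55t^2-3t-1$, with two non-real roots $\zeta,\bar\zeta$, and the vector of $\bA\bB^\infty$ is not an eigenvector. So $\Lambda-\beta_\infty$ has the sign of $\mathrm{Re}(c\zeta^n)$ for some $c\neq0$. Hence $\beta_n>\beta_\infty$ for infinitely many $n$, and $\beta_\infty$ is an accumulation point.
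\end{proof}

The cyclic sequence is known to minimize the critical exponent on any alphabet \cite{dp}. It also minimizes $\cB$.

\begin{theorem}\label{hur}
For every $d\geq3$, the smallest element of the upper BL spectrum of the Arnoux-Rauzy systems on $d$ letters is $\tau_d^{d+1}-d$. If the directive sequence is not eventually cyclic, then $\cB>\tau_d^{d+1}-d+1$.
\end{theorem}

\begin{proof}
For $d=3$ this follows from the proof of Theorem \ref{mar}. Let $d\geq4$, and consider a directive sequence with $\cB$ finite which is not eventually cyclic. In some limit sequence, the least distance $k$ between two equal letters is at most $d-1$; say $i_1=i_{k+1}$. Since $\tau_d^{d+1}=2\tau_d^d-1<2^{d+1}-3$, by Lemma \ref{est}(c) it is enough to show that $H(f_0)\geq2^{d+1}-2$.

Let $s_n=|f_n|$ and $r=\inf s_{n-1}/s_n$; we have $r>1$ because the returns are bounded. Now $s_{n-1}=2s_n-s_m$, where $m\geq n+k$ is the next occurrence of $i_n$. So $r\geq2-r^{-k}$, that is, $r\geq\tau_k$ when $k\geq2$.

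Let $c_1>\dots>c_d$ be the coordinates of $f_0$; each is $s_m$, for $m\geq1$ the first occurrence of its letter. Put
$$\alpha_j=\frac{c_j}{c_{j+1}+\dots+c_d},\qquad T_j=(c_j+\dots+c_d)\Bigl(\frac1{c_j}+\dots+\frac1{c_d}\Bigr).$$
Then $T_1=H(f_0)$, $T_d=1$, and $T_j=(1+\alpha_j)T_{j+1}+1+1/\alpha_j$, which increases with $\alpha_j\geq1$. Since $i_{k+1}=i_1$, we have $\alpha_k\geq2$. Thus
$$T_j+2\geq2(T_{j+1}+2)\ \text{ for all }j<d,\qquad T_k+2\geq3(T_{k+1}+2)-\tfrac52.$$

If $k\leq d-3$, then $T_k+2\geq9\cdot2^{d-k-1}-\frac52\geq2^{d-k+2}$. If $k=d-2$, then $\alpha_{d-1}\geq\tau_2$, so $T_{d-1}\geq2+\sqrt5$, and again $T_k+2\geq16=2^{d-k+2}$. In both cases $T_1+2\geq2^{d+1}$.

If $k=d-1$, then $c_j=s_j$ for $j\leq k$ and $c_d\leq s_{k+2}$, so
$$T_1\geq\tau_k+\dots+\tau_k^k+\tau_k^{k+2}=\tau_k^{k+1}(1+\tau_k)>2^{k+2}.$$
The last inequality follows from $\tau_3>1.839$ when $k=3$. When $k\geq4$ it follows from $\tau_k>2(1-2^{-k})$ and $(1-2^{-k})^{k+1}\geq(15/16)^5$.
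\end{proof}

We end with the question, raised in \cite{fer}, of the values of $\cB'$ on those three-letter Arnoux-Rauzy systems which are natural codings of rotations of the $2$-torus. By \cite[Theorems 3.7 and 3.8]{bst}, the system is such a coding for almost every directive sequence under the uniform Bernoulli measure, and for every recurrent directive sequence with bounded runs. Almost every sequence contains all finite words, in particular the words $U_j$ of Section 3 with $k=t=1$, and so has $\cB'=2$. The sequences of Theorem \ref{joint} with $\beta$ finite are recurrent with bounded runs. This proves the following.

\begin{corollary}
Every real number $\beta'\geq2$ is the invariant $\cB'$ of a three-letter Arnoux-Rauzy system which is a natural coding of a rotation of the $2$-torus.
\end{corollary}

Two features of the upper spectrum remain undetermined. The proof of Theorem \ref{joint} uses compactness and gives no numerical bound for the origin of Hall's ray. On three letters, we have not identified the first accumulation point exactly, nor the elements between $12.3014$ and that point.

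\begin{thebibliography}{99}
\bibitem{ar} P. Arnoux, G. Rauzy, Repr\'esentation g\'eom\'etrique de suites de complexit\'e $2n+1$, {\em Bull. Soc. Math. France} 119 (1991), 199--215.
\bibitem{ad} A. Avila, V. Delecroix, Some monoids of Pisot matrices, arXiv:1506.03692.
\bibitem{bst} V. Berth\'e, W. Steiner, J. Thuswaldner, Geometry, dynamics, and arithmetic of $S$-adic shifts, {\em Ann. Inst. Fourier} 69 (2019), 1347--1409.
\bibitem{bos} M. Boshernitzan, A condition for unique ergodicity of minimal symbolic flows, {\em Ergodic Theory Dynam. Systems} 12 (1992), 425--428.
\bibitem{bd} M. Boshernitzan, V. Delecroix, From a packing problem to quantitative recurrence in $[0,1]$ and the Lagrange spectrum of interval exchanges, {\em Discrete Analysis} 2017:10.
\bibitem{cufl} T. Cusick, M. Flahive, {\em The Markoff and Lagrange spectra}, Amer. Math. Soc., 1989.
\bibitem{dl} D. Damanik, D. Lenz, A condition of Boshernitzan and uniform convergence in the multiplicative ergodic theorem, arXiv:math/0403190, Section 7.
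\bibitem{dz} D. Damanik, L. Zamboni, Arnoux-Rauzy subshifts: linear recurrence, powers, and palindromes, arXiv:math/0208137.
\bibitem{dhs} V. Delecroix, T. Hejda, W. Steiner, Balancedness of Arnoux-Rauzy and Brun words, arXiv:1308.6694.
\bibitem{dp} L. Dvo\v r\'akov\'a, E. Pelantov\'a, The repetition threshold of episturmian sequences, arXiv:2309.00988.
\bibitem{fer} S. Ferenczi, Dynamical generalizations of the Lagrange spectrum, {\em EPTCS} 63 (2011), 122--128, arXiv:1108.3628; full version in {\em J. Anal. Math.} 118 (2012), 19--53.
\bibitem{gj} A. Glen, J. Justin, Episturmian words: a survey, arXiv:0801.1655.
\bibitem{hall} M. Hall, On the sum and product of continued fractions, {\em Ann. of Math.} 48 (1947), 966--993.
\bibitem{hmu} P. Hubert, L. Marchese, C. Ulcigrai, Lagrange spectra in Teichm\"uller dynamics via renormalization, {\em Geom. Funct. Anal.} 25 (2015), 180--255.
\bibitem{jp} J. Justin, G. Pirillo, Episturmian words and episturmian morphisms, {\em Theoret. Comput. Sci.} 276 (2002), 281--313.
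\bibitem{my} C. G. Moreira, J.-C. Yoccoz, Stable intersections of regular Cantor sets with large Hausdorff dimensions, {\em Ann. of Math.} 154 (2001), 45--96.
\bibitem{wz} N. Wozny, L. Zamboni, Frequencies of factors in Arnoux-Rauzy sequences, {\em Acta Arith.} 96 (2001), 261--278.
\end{thebibliography}

\end{document}
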